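\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\PM}{\mathfrak{M}_{\mathfrak p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Sharp conditions for compactness and tracking]
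{Sharp conditions for compactness and tracking in Carath\'eodory and generalized ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The paper determines how far the hypotheses of equicontinuous $m$-bounds and bounded $l$-bounds can be relaxed in two theorems of Longo, Novo, Obaya and Sanz. A translation-invariant set of parametric b-measures has a compact closed convex hull if and only if its $m$-bounds and $l$-bounds are bounded and its primitives are equicontinuous. For dissipative slow-fast systems, the tracking theorem holds with no condition on the $m$-bounds, and with unbounded $l$-bounds subject to a growth condition of Osgood type. This condition is optimal; in the Lipschitz case the threshold is $o(\log\tau)$. For stationary vector fields, the inflation of the attractor along the hull is almost surely unnecessary outside a vanishing fraction of the time.
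\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In this paper, we look for the exact hypotheses under which the methods of nonautonomous dynamics apply to Carath\'eodory ordinary differential equations (ODEs) and to the slow-fast systems built on them. Our starting point is the work of Longo, Novo, Obaya and Sanz~\cite{LNOS}. Its two principal results, a compactness theorem and a tracking theorem, both assume that the size of the vector field has a uniformly continuous integral in time (\emph{equicontinuous $m$-bounds}) and that its Lipschitz coefficient has bounded integrals over unit intervals (\emph{bounded $l$-bounds}). This excludes unit pulses of shrinking width, oscillations of growing amplitude and Gaussian coefficients.

Under those two hypotheses, Artstein~\cite{A77} completed the family of translates of an ODE by means of Kurzweil equations. Longo et al.~\cite{LNOS} introduced instead the space $\PM$ of parametric b-measures. They proved that a subset with equicontinuous $m$-bounds and bounded $l$-bounds has compact closure~\cite[Theorem~4.13]{LNOS}, and obtained a continuous skew-product flow over the resulting hull.

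The application concerns the system $x'=\ep f(x,y)$, $y'=g(x,y,\tau)$. Artstein and Vigodner~\cite{AV} and Artstein~\cite{A99} showed that the limits of the slow motion solve a differential inclusion given by invariant measures. Longo, Obaya and Sanz~\cite{LOS} proved, for $g$ uniformly continuous and uniformly Lipschitz in $y$ on bounded sets, that the fast motion tracks the pullback attractor of the layer equations, inflated in the sense of Wang et al.~\cite{WLK}. They also showed that the inflation is needed in general, and that it can be dropped when the sections of the attractor vary continuously. Theorem~7.6 of~\cite{LNOS} extends the tracking to equicontinuous $m$-bounds and bounded $l$-bounds. To our knowledge, it is the most general result of this kind.

We now explain the contents of each section. In Section~\ref{sec:comp} we prove the compactness theorem when the $m$-bounds and $l$-bounds are bounded and only the \emph{signed} primitives are equicontinuous. For a translation-invariant set, these three conditions are necessary and sufficient for the compactness of the closed convex hull (Theorem~\ref{thm:comp}). Without convexity no comparable criterion exists, since the equations with compact hull do not form a Borel set.

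In Section~\ref{sec:hull} we construct a compact hull and an attractor which require no bounds at all. They coincide with those of~\cite{LNOS} under the hypotheses of that paper. The idea of translating the evolution map instead of the vector field goes back to Dafermos~\cite{Da}. We take limits of graphs, which may be set-valued; for attractors without continuity or uniqueness, see Chepyzhov et al.~\cite{CCP} and Coti Zelati and Kalita~\cite{CK}.

Section~\ref{sec:sf} contains our main result. Suppose that $g$ has moduli of continuity $\omega$ in $x$ and $\varpi$ in $y$, with coefficients whose integrals over $[\tau-1,\tau]$ are $O(K(\tau))$ and $O(L(\tau))$. We prove that the tracking theorem holds for all dissipative systems in this class if and only if
\begin{equation}\label{eq:sub}
\lim_{\tau\to\infty}\frac{1}{L(\tau)}\int_{K(\tau)\,\omega(1/\tau)}^{1}\frac{dr}{\varpi(r)}=+\infty
\end{equation}
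(Theorems~\ref{thm:main} and~\ref{thm:sharp}). The positive part asks nothing of the $m$-bounds beyond local integrability, whereas the counterexamples satisfy $|g|\le1$. For fields which are Lipschitz in $(x,y)$, condition~\eqref{eq:sub} says that the $l$-bounds are $o(\log\tau)$. The optimality refers to classes defined by bounds; we do not characterize the individual fields for which tracking holds.

Finally, Section~\ref{sec:stat} deals with the inflation. For almost every realization of a stationary field, bounded fast motions track the pullback attractors of that same realization, inflated only in $x$, outside a vanishing fraction of the time. If the slow limit is not random, this holds in probability with no inflation. A smooth quasiperiodic example shows that the qualifications in the first statement are all needed.

We close the introduction with some notation and two facts on measures. We write $B_r$ for the closed ball of radius $r$ about the origin, in any dimension, and $\dist$ for the Hausdorff semidistance. A \emph{modulus} is a continuous non-decreasing map $\omega\colon\R^+\to\R^+$ with $\omega(0)=0$. Let $\M^+$ be the set of locally finite positive Borel measures on $\R$, and $\M_c^+$ the subset of those without atoms. A \emph{b-measure} is a real countably additive function without atoms on the bounded Borel sets of $\R$.
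\begin{itemize}
\item[(M1)] A locally bounded sequence in $\M^+$ has a vaguely convergent subsequence. If $m_k\to m$ vaguely, then $\limsup m_k(I)\le m(I)$ for $I$ compact and $m(U)\le\liminf m_k(U)$ for $U$ open.
\item[(M2)] If $\mu$ is a b-measure, $m\in\M^+$ and $|\mu(I)|\le m(I)$ for all compact intervals $I$, then $|\mu|$ is dominated by the continuous part of $m$.
\end{itemize}
The first is standard. For the second, which is used in~\cite[Proposition~4.10]{LNOS}, the inequality passes to bounded open sets and then, by regularity, to bounded Borel sets. Thus $|\mu|\le m$, and $|\mu|$ vanishes on the countable set of atoms of $m$.

\section{Compactness in the space of parametric b-measures}\label{sec:comp}
In this section we replace the sufficient condition for compactness in~\cite{LNOS} by a sharp one. We first recall the setting of that paper. Fix moduli $\omega_1\le\omega_2\le\cdots$. The space $\PM$ consists of the families $\nu=\{\nu_y\}_{y\in\R^N}$ of b-measures which, for each $j\ge1$, have an \emph{$m$-bound} $m_j\in\M_c^+$ and an \emph{$l$-bound} $l_j\in\M_c^+$, that is,
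\[
|\nu_y|\le m_j\,,\qquad |\nu_y-\nu_z|\le\omega_j(|y-z|)\,l_j\qquad\text{for } y,z\in B_j\,.
\]
The integral $\int_I d\nu_{y(s)}$ along a continuous curve is the limit of the Riemann sums $\sum_i\nu_{y(\tau_i)}(I_i)$. For curves in $B_j$ it satisfies~\cite[Lemma~3.8]{LNOS}
\begin{equation}\label{eq:int}
\Big|\int_I d\nu_{y(s)}\Big|\le m_j(I)\,,\qquad
\Big|\int_I d\nu_{y(s)}-\int_I d\nu_{z(s)}\Big|\le l_j(I)\,\omega_j(\|y-z\|_\infty)\,.
\end{equation}
Let $I$ range over the compact intervals with rational endpoints. The topology $\sigma_D$ is given by the seminorms $|\nu_y(I)|$, with $y$ in a countable dense set $D$. The topology $\sigma_\Theta$ is given by the suprema of $|\int_I d\nu_{y(s)}|$ over the curves $y\colon I\to B_j$ with a prescribed modulus $\theta_j^I$. Both are metrizable, and $\sigma_D\le\sigma_\Theta$. Translation is defined by $(\nu{\cdot}t)_y(A)=\nu_y(A+t)$. The \emph{primitive} $F_\nu(t,y)=\int_0^t d\nu_y$ is jointly continuous by~\eqref{eq:int}.

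A set $E\subset\PM$ has \emph{bounded} $m$-bounds if, for each $j$, they can be chosen with $m_j[t,t+1]$ bounded uniformly for $t\in\R$ and $\nu\in E$; likewise for $l$-bounds. It has \emph{equicontinuous} $m$-bounds if $m_j[t,t+h]\to0$ as $h\downarrow0$ with the same uniformity.

\begin{defn}
A set $E\subset\PM$ has \emph{equicontinuous primitives} if, for each $y\in\R^N$,
\[
\vartheta_y(h):=\sup\{|\nu_y[s,t]|\mid \nu\in E,\ 0\le t-s\le h\}\to0\quad\text{as } h\downarrow0\,.
\]
It is \emph{tame} if, in addition, it has bounded $m$-bounds and bounded $l$-bounds.
\end{defn}

\begin{exmpl}
A set with equicontinuous $m$-bounds and bounded $l$-bounds is tame, but not conversely. Let $a(t)=k\sin(2\pi k^2t)$ on $[k,k+1/k]$, $k\ge1$, and $a(t)=0$ elsewhere. On the $k$th interval, $|a|$ has integral $2/\pi$, whereas $|\int_0^ta|\le1/(\pi k)$. So, for $\omega_j={\rm id}$ and a nonzero locally Lipschitz map $b$, the translates of $d\nu_y=a(t)\,b(y)\,dt$ form a tame set without equicontinuous $m$-bounds.
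\end{exmpl}

To prove necessity we need the least bounds of $\nu$. For a compact interval $I$, let
\[
m_j^\nu(I)=\sup\sum_i|\nu_{y_i}(I_i)|\,,\qquad
l_j^\nu(I)=\sup\sum_i\frac{|\nu_{y_i}(I_i)-\nu_{z_i}(I_i)|}{\omega_j(|y_i-z_i|)}\,.
\]
The suprema run over finite families of non-overlapping compact intervals $I_i\subset I$ and points $y_i,z_i\in B_j$; terms with zero denominator are omitted.

\begin{lem}\label{lem:least}
These functions extend to an $m$-bound and an $l$-bound of $\nu$ on $B_j$. The map $q_j(\nu)=m_j^\nu[0,1]+l_j^\nu[0,1]$ is a lower semicontinuous seminorm on $(\PM,\sigma_D)$.
\end{lem}
\begin{proof}
Both functions are additive over adjacent intervals, and they are dominated by any $m$-bound and any $l$-bound, respectively. Hence they extend to measures in $\M_c^+$, which are bounds of $\nu$ by (M2). Clearly $q_j$ is a seminorm. Since $F_\nu$ is continuous, the suprema do not change if we use only rational endpoints and points of $D\cap B_j$. Each sum is then $\sigma_D$-continuous in $\nu$.
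\end{proof}

\begin{thm}\label{thm:comp}
Let $E\subset\PM$ and $\T\in\{\sigma_D,\sigma_\Theta\}$.
\begin{itemize}
\item[(i)] If $E$ is tame, it lies in a tame, convex, translation-invariant and $\T$-compact set, on which translation is a continuous flow. In particular, the closure of $E$ is compact.
\item[(ii)] If $E$ is translation-invariant and has bounded $m$-bounds and $l$-bounds, then its closure is compact if and only if it has equicontinuous primitives.
\item[(iii)] If $E$ is translation-invariant, then its closed convex hull is compact if and only if $E$ is tame.
\end{itemize}
\end{thm}
\begin{proof}
(i) We follow the scheme of~\cite[Theorem~4.13]{LNOS}. Let $c_j$ bound $m_j[t,t+1]$ and $l_j[t,t+1]$ on $E$. Let $C$ be the set of all $\nu\in\PM$ which have bounds with these constants and satisfy $|\nu_y[s,t]|\le\vartheta_y(t-s)$ for all $y$ and $s\le t$. It contains $E$ and is tame, convex and invariant.

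Take $\nu_k\in C$, with such bounds $m_j^k,l_j^k$. For $|s|,|t|\le b$ and $y,z\in B_j$,
\[
|F_{\nu_k}(t,z)-F_{\nu_k}(s,y)|\le l_j^k[-b,b]\,\omega_j(|z-y|)+\vartheta_y(|t-s|)\,.
\]
By the Arzel\`a--Ascoli theorem and (M1), we may assume that $F_{\nu_k}\to F$ locally uniformly, and that $m_j^k\to m_j$ and $l_j^k\to l_j$ vaguely for all $j$. Then $|F(t,y)-F(s,y)|\le m_j[s,t]$ for $y\in B_j$. So $F(\cdot,y)$ is continuous and locally of bounded variation, and it is the primitive of a b-measure $\nu_y$. In the same way, $|(\nu_y-\nu_z)[s,t]|\le\omega_j(|y-z|)\,l_j[s,t]$. By (M2), the continuous parts of $m_j$ and $l_j$ are bounds of $\nu$. By (M1), they give mass at most $c_j$ to unit intervals. Thus $\nu\in C$.

Now let $y\colon[a,b]\to B_j$ have modulus $\theta$. Divide $[a,b]$ into $r$ equal parts and freeze $y$ on each of them. By~\eqref{eq:int}, for all $t\in[a,b]$,
\begin{equation}\label{eq:curves}
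\Big|\int_a^t d(\nu_k-\nu)_{y(s)}\Big|\le(l_j^k+l_j)[a,b]\;\omega_j\Big(\theta\Big(\frac{b-a}{r}\Big)\Big)+2r\sup_{[a,b]\times B_j}|F_{\nu_k}-F_\nu|\,.
\end{equation}
Letting $k\to\infty$ and then $r\to\infty$ gives $\nu_k\to\nu$ in $\sigma_\Theta$. Therefore $C$ is compact for the locally uniform convergence of primitives, and this topology coincides on $C$ with the coarser Hausdorff topologies $\sigma_\Theta$ and $\sigma_D$. Translation is jointly continuous for it.

(ii) Sufficiency follows from (i). Assume that the closure is compact. As the $l$-bounds are bounded, it is enough to prove $\vartheta_y(h)\to0$ for $y\in D$. If this fails, invariance gives $\eta>0$, $\nu_k\in E$ and $h_k\downarrow0$ with $|(\nu_k)_y[0,h_k]|\ge\eta$. We may assume that $\nu_k\to\mu$ and $\nu_k{\cdot}h_k\to\mu'$ in $(\PM,\sigma_D)$. For rational $t>0$,
\[
(\nu_k)_y[t,t+h_k]-(\nu_k)_y[0,h_k]=(\nu_k{\cdot}h_k-\nu_k)_y[0,t]\to(\mu'-\mu)_y[0,t]\,.
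\]
Since $\mu_y$ and $\mu_y'$ have no atoms, there is $\rho\in(0,1)$ such that the limit has absolute value less than $\eta/2$ for $t<\rho$. Fix $r$ distinct rationals $t_i\in(0,\rho)$. For large $k$, the intervals $[t_i,t_i+h_k]$ are disjoint subsets of $[0,1]$, and so $|(\nu_k)_y|[0,1]\ge r\eta/2$. As $r$ is arbitrary, this contradicts the boundedness of the $m$-bounds.

(iii) Again only necessity remains. Let $C\supset E$ be convex and compact, hence $\sigma_D$-compact, and fix $j$. By Lemma~\ref{lem:least} and Baire's theorem, $q_j$ is bounded by some $b$ on a relative $\sigma_D$-neighbourhood of a point $\nu_0\in C$. Each seminorm defining $\sigma_D$ is bounded on $C$. So there is $\lambda\in(0,1)$ such that $(1-\lambda)\nu_0+\lambda\nu$ lies in that neighbourhood for all $\nu\in C$. Hence $q_j\le2b/\lambda$ on $C$. Since $q_j(\nu{\cdot}t)=(m_j^\nu+l_j^\nu)[t,t+1]$, the set $E$ has bounded $m$-bounds and $l$-bounds, and (ii) applies.
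\end{proof}

The skew-product flow of~\cite[Theorem~6.10]{LNOS} also survives. For ordinary equations, continuous dependence under convergence of primitives is classical (see, e.g., Gamkrelidze~\cite{Ga}). Let $\omega_j={\rm id}$. By~\cite[Theorems~6.4 and~6.5]{LNOS}, for $\bar\nu\in\PM^N$ the equation $y(t)=z+\int_0^td\bar\nu_{y(s)}$ has a unique maximal solution $y(t,\bar\nu,z)$, which can cease to exist only by becoming unbounded.

\begin{cor}
If the components of $\bar\nu_0\in\PM^N$ form a tame set, then the closure of $\{\bar\nu_0{\cdot}t\mid t\in\R\}$ is compact, and $(t,\bar\nu,z)\mapsto(\bar\nu{\cdot}t,y(t,\bar\nu,z))$ is a local continuous skew-product flow over it.
\end{cor}
\begin{proof}
Theorem~\ref{thm:comp} gives the base flow, and uniqueness gives the cocycle identity. Let $(\bar\nu_k,z_k)\to(\bar\nu,z)$, with solutions $y_k$ and $y$, and suppose that $y([0,b])\subset B_{j-1}$. Let $l^k$ be the sum of the $l$-bounds on $B_j$ of the components of $\bar\nu_k$. While $y_k$ stays in $B_j$, passing to the limit in the Riemann sums yields
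\[
|y_k(t)-y(t)|\le\eta_k+\int_0^t|y_k-y|\,dl^k,\qquad
\eta_k=|z_k-z|+\max_{0\le t\le b}\Big|\int_0^td(\bar\nu_k-\bar\nu)_{y(s)}\Big|\,.
\]
Here $\eta_k\to0$ by~\eqref{eq:curves}. Gronwall's lemma gives $|y_k-y|\le\eta_k\exp(l^k[0,b])\to0$. So, for large $k$, $y_k$ exists on $[0,b]$, and it converges there uniformly. Negative times are treated in the same way.
\end{proof}

The last result of the section explains the role of convexity. Conditions such as the boundedness or equicontinuity of bounds or primitives define Borel sets, so none of them can characterize the compactness of the hull itself.

\begin{prop}
Give $C(\R)$ the compact-open topology. The set of maps $a$ for which the translates of $d\nu_y=a(t)\,dt$ have compact closure in $(\PM,\sigma_D)$ is not Borel.
\end{prop}
\begin{proof}
Choose smooth maps $\phi_i$, $i\ge1$, with disjoint supports in $(0,1)$, with $\|\phi_i\|_\infty\le1/i$ and with variation at least $1$. For $\xi\in\{0,1\}^{\N}$, the continuous map $G_\xi=\sum_i\xi_i\phi_i$ depends continuously on $\xi$ in the sup-norm. It is smooth if $\xi$ has finitely many ones, and it has infinite variation otherwise.

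Enumerate the finite sequences of nonnegative integers as $s_1,s_2,\ldots$\,. Given a tree $\Upsilon$ of such sequences, put $\xi^k=0^{n_1}1\cdots0^{n_r}1\,0^\infty$ if $s_k=(n_1,\ldots,n_r)\in\Upsilon$, and $\xi^k=0^\infty$ otherwise. Then $\{\xi^k\}$ has a cluster point with infinitely many ones if and only if $\Upsilon$ has an infinite branch. Let $G(t)=\sum_kG_{\xi^k}(t-k^2)$ and $a=G'$. The map $\Upsilon\mapsto a\in C(\R)$ is continuous.

Every sequence of translates of $G$ has a subsequence converging locally uniformly to $0$, to a translate of $G$, or to a translate of $G_\xi$ for a cluster point $\xi$. Moreover, each such $G_\xi$ is a limit. If $\Upsilon$ has no infinite branch, all these limits are smooth and the closure is compact. Otherwise some limit is continuous and has infinite variation on $[0,1]$, so the corresponding translates have no limit point in $\PM$. Since the trees with an infinite branch do not form a Borel set~\cite[Theorem~27.1]{Ke}, the claim follows.
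\end{proof}

\section{The hull of the evolution map and its attractor}\label{sec:hull}
Theorem~\ref{thm:comp} indicates that we must leave $\PM$ in order to go further. From now on, $g\colon\R^n\times\R^m\times\R\to\R^m$ is a \emph{Carath\'eodory map}: it is measurable in $\tau$, continuous in $(x,y)$ for a.e.~$\tau$, and $\sup_{B_j\times B_j}|g(\cdot,\cdot,\tau)|$ is locally integrable for every $j$. The \emph{layer equations} are $y'=g(x,y,\tau)$ with $x$ fixed.

\begin{assu}\label{asu:diss}
The map $g$ is \emph{dissipative}. By this we mean that each layer equation has a unique solution $\Phi(\tau,s,x,z)$, $\tau\ge s$, with value $z$ at time $s$, and that for each compact set $X\subset\R^n$:
\begin{itemize}
\item[(i)] for every $d>0$ there is $R(d)$ such that $|\Phi(\tau,s,x,z)|\le R(d)$ whenever $x\in X$, $|z|\le d$ and $\tau\ge s$;
\item[(ii)] there is $c>0$ and, for every $d>0$, a time $T(d)>0$ such that $|\Phi(\tau,s,x,z)|\le c$ whenever $x\in X$, $|z|\le d$ and $\tau-s\ge T(d)$.
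\end{itemize}
\end{assu}

For comparison, the hypotheses on $g$ in~\cite[Theorem~7.6]{LNOS} are as follows.
\begin{itemize}
\item[(H1)] On $B_j\times B_j$, $|g|\le\wt m_j(\tau)$, where $\int_0^\tau\wt m_j$ is uniformly continuous on $\R$.
\item[(H2)] On $B_j\times B_j$, for a modulus $\omega_j$ and a map $\wt l_j$ with $c_j:=\sup_s\int_s^{s+1}\wt l_j<\infty$,
\[
|g(x_1,y_1,\tau)-g(x_2,y_2,\tau)|\le\wt l_j(\tau)\,[\omega_j(|x_1-x_2|)+|y_1-y_2|]\,.
\]
\item[(H3)] Assumption~\ref{asu:diss}(ii) holds, and the solutions $y(\tau,\bar\nu,x,z)$ exist for all $\tau\ge0$ and all $\bar\nu$ in the hull $\Hu$ of the parametric b-measure $d\bar\nu_g=g\,d\tau$.
\end{itemize}
In that case $\Hu$ is compact and $y(\tau,\bar\nu,x,z)$ is jointly continuous~\cite[Section~7]{LNOS}. It is therefore bounded on $[0,T(d)]\times\Hu\times X\times B_d$, and $g$ is dissipative.

Under Assumption~\ref{asu:diss} alone, $\Phi$ is continuous, by uniqueness and the Arzel\`a--Ascoli theorem. So its graph $p_g$ is a closed subset of $\R^{2+n+2m}$. The closed subsets of this space form a compact metrizable space for Kuratowski convergence~\cite[Chapter~4]{RW}. Here $p_k\to p$ means that every point of $p$ is a limit of points $w_k\in p_k$, and that every cluster point of a sequence $w_k\in p_k$ lies in $p$. We fix a compatible metric $\mathsf d$. It is immediate that
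\[
p{\cdot}r=\{(\tau,s,x,z,y)\mid(\tau+r,s+r,x,z,y)\in p\}
\]
defines a continuous flow. We write $p(\tau,s,x,z)=\{y\mid(\tau,s,x,z,y)\in p\}$, taking unions when $z$ is replaced by a set.

\begin{defn}
The \emph{hull of the evolution map} is the compact invariant set $\Hu^*=\operatorname{cls}\{p_g{\cdot}r\mid r\in\R\}$. For $p\in\Hu^*$, $x\in\R^n$ and $\delta>0$, let
\begin{align*}
A_{(p,x)}&=\bigcup_{d>0}\,\bigcap_{T>0}p(0,-T,x,B_d)\,,\\
A_{(p,x)}[\delta]&=\bigcup\big\{A_{(q,\xi)}\mid q\in\Hu^*,\ \mathsf d(q,p)\le\delta,\ |\xi-x|\le\delta\big\}\,.
\end{align*}
\end{defn}

Let $A_g^x(\tau)$ be the set of values at $\tau$ of the layer solutions which are defined and bounded on $(-\infty,\tau]$. This is the usual pullback attractor of the layer equation. Assumption~\ref{asu:diss}(i) and a diagonal argument give $A_{(p_g\cdot\tau,x)}=A_g^x(\tau)$.

\begin{prop}\label{prop:attr}
Let $g$ be dissipative and let $X\subset\R^n$ be compact.
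\begin{itemize}
\item[(i)] The set $\A=\{(p,x,y)\mid p\in\Hu^*,\ x\in X,\ y\in A_{(p,x)}\}$ is compact. Each section $A_{(p,x)}$ is nonempty, and it is the smallest closed set such that
\begin{equation}\label{eq:pull}
\lim_{T\to\infty}\dist\big(p(0,-T,x,B_d),A_{(p,x)}\big)=0\quad\text{for every } d>0\,.
\end{equation}
\item[(ii)] If the sections vary continuously on $\Hu^*\times X$ in the Hausdorff metric, in particular if they are singletons, then~\eqref{eq:pull} is uniform in $(p,x)$.
\item[(iii)] Under {\rm(H1)--(H3)}, there is a flow isomorphism $\Hu\to\Hu^*$ which sends $\bar\nu_g$ to $p_g$ and carries the global attractor over $\Hu\times X$ to $\A$.
\end{itemize}
\end{prop}
\begin{proof}
Use the constants of Assumption~\ref{asu:diss} for a compact neighbourhood of $X$. Let $p\in\Hu^*$, $x\in X$, $|z|\le d$ and $s\le\tau$. Approximating $p$ by translates of $p_g$, we see that $p(\tau,s,x,z)$ is a nonempty subset of $B_{R(d+1)}$, and that it lies in $B_c$ if $\tau-s>T(d+1)$. Taking a cluster point of the values of the approximating solutions at an intermediate time $r\in(s,\tau)$, we also get $p(\tau,s,x,z)\subset p(\tau,r,x,p(r,s,x,z))$. Therefore
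\begin{equation}\label{eq:nest}
p(0,-T',x,B_d)\subset B_c\cap p(0,-T,x,B_c)\quad\text{if } T>0,\ T'>T+T(d+1)\,.
\end{equation}
It follows that $A_{(p,x)}=\bigcap_{T>0}p(0,-T,x,B_c)\subset B_c$, so $\A$ is compact.

Suppose that $(p_k,x_k)\to(p,x)$ in $\Hu^*\times X$, $T_k\to\infty$ and $y_k\in p_k(0,-T_k,x_k,B_d)$. By~\eqref{eq:nest}, the sequence $\{y_k\}$ is bounded and its cluster points lie in $A_{(p,x)}$. With $(p_k,x_k)$ constant, this proves that the sections are nonempty and satisfy~\eqref{eq:pull}. Their minimality is clear from the definition. With $(p_k,x_k)$ variable, it proves (ii); note that singleton sections are continuous because $\A$ is compact.

For (iii), let $J(\bar\nu)$ be the graph of $\Phi_{\bar\nu}(\tau,s,x,z)=y(\tau-s,\bar\nu{\cdot}s,x,z)$. The map $J$ is continuous, commutes with translation and sends $\bar\nu_g$ to $p_g$. Hence $J(\Hu)=\Hu^*$. Given $x$, $z$ and $[a,b]$, there are, by~\eqref{eq:int}, constants $j$ and $C$ such that every partition of $[a,b]$ into intervals $I_i=[t_{i-1},t_i]$ satisfies
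\[
\Big|\bar\nu_{(x,z)}[a,b]-\sum_i\big(\Phi_{\bar\nu}(t_i,t_{i-1},x,z)-z\big)\Big|\le C\sum_il_j(I_i)\,m_j(I_i)\,.
\]
The right-hand side tends to $0$ with the mesh. So $J$ is injective, and thus a homeomorphism. The sections of the global attractor are contained in the sets $A_{(J(\bar\nu),x)}$, by invariance and boundedness. They also contain them, by pullback attraction and the minimality in (i).
\end{proof}

With bounded $l$-bounds, we can say exactly when a continuous skew-product semiflow over a compact base exists. The $m$-bounds play no part in the answer.

\begin{prop}\label{prop:single}
For a dissipative map $g$ satisfying {\rm(H2)}, the following statements are equivalent:
\begin{itemize}
\item[(a)] $\tau\mapsto\int_0^\tau g(x,z,r)\,dr$ is uniformly continuous on $\R$ for each $(x,z)$;
\item[(b)] each $p\in\Hu^*$ is single-valued, and $(\tau,p,x,z)\mapsto(p{\cdot}\tau,x,p(\tau,0,x,z))$ is a continuous skew-product semiflow;
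\item[(c)] there are a flow on a compact metric space $\Omega$, a point $w\in\Omega$ and a continuous map $u\colon\R^+\times\Omega\times\R^n\times\R^m\to\R^m$ with $\Phi(\tau,s,x,z)=u(\tau-s,w{\cdot}s,x,z)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $(x,z)$ range over a bounded set, and take $j$ such that $B_j$ contains these $x$ and all the corresponding solutions. For $0<h\le1$, let $\alpha$ and $\beta$ be the maxima over $\tau\in[s,s+h]$ of $|\Phi(\tau,s,x,z)-z|$ and of $|\int_s^\tau g(x,z,r)\,dr|$, respectively. By (H2) and Gronwall's lemma,
\[
\alpha\le e^{c_j}\beta\,,\qquad\beta\le(1+c_j)\,\alpha\,.
\]
Under (c), $\alpha\to0$ as $h\to0$ uniformly in $s$, which gives (a). Clearly (b) implies (c).

Assume (a). By (H2), $\beta\to0$ uniformly in $(s,x,z)$, and so does $\alpha$. Gronwall's lemma gives a modulus of continuity of $\Phi$ in $(x,z)$ valid whenever $0\le\tau-s\le T$. Together with $\Phi(\tau,s,x,z)=\Phi(\tau,r,x,\Phi(r,s,x,z))$, these facts show that the translates of $\Phi$ are locally equicontinuous. Hence each $p\in\Hu^*$ is the graph of a locally uniform limit of translates, which inherits the evolution identities. The semiflow is locally bounded and has closed graph, so it is continuous.
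\end{proof}

\section{Application to slow-fast systems with unbounded $m$-bounds and $l$-bounds}\label{sec:sf}
We now study, in the fast time $\tau\in[0,t_0/\ep]$, the problem
\begin{equation}\label{eq:sf}
\begin{cases}x'=\ep f(x,y)\,,& x(0)=x_0\,,\\ y'=g(x,y,\tau)\,,& y(0)=y_0\,.\end{cases}
\end{equation}
As in~\cite{LNOS}, throughout this section $f$ is continuous and $\sup_y|f(x,y)|\le a+b\,|x|$ for some $a,b>0$. We denote by $(x_\ep(\tau),y_\ep(\tau))$ any maximal solution. By Gronwall's lemma, there are a closed ball $X$ and $M>0$, independent of $\ep$, such that $x_\ep\in X$ and $|x_\ep'|\le M\ep$ on $[0,t_0/\ep]$, as long as the solution exists.

\begin{defn}
A \emph{gauge} $\Gamma=(\omega,\varpi,K,L)$ consists of two nonzero concave moduli $\omega,\varpi$ and two non-decreasing maps $K,L\colon\R^+\to[1,\infty)$. It is \emph{subcritical} if~\eqref{eq:sub} holds. The map $g$ \emph{has gauge $\Gamma$} on $B_j\times B_j$ if there are $C>0$ and nonnegative maps $\wt k,\wt l\in L^1_{loc}$ such that, on this set and for a.e.~$\tau\ge0$,
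\begin{align}
|g(x_1,y,\tau)-g(x_2,y,\tau)|&\le\wt k(\tau)\,\omega(|x_1-x_2|)\,,\label{eq:gx}\\
\langle g(x,y_1,\tau)-g(x,y_2,\tau),y_1-y_2\rangle&\le\wt l(\tau)\,|y_1-y_2|\,\varpi(|y_1-y_2|)\,,\label{eq:gy}
\end{align}
and $\int_{\tau-1}^\tau\wt k\le CK(\tau)$, $\int_{\tau-1}^\tau\wt l\le CL(\tau)$ for $\tau\ge1$. We call $g$ \emph{subcritical} if it has a subcritical gauge on each $B_j\times B_j$. The gauge may depend on $j$.
\end{defn}

\begin{rmks}\label{rmk:cases}
(1) For $K=L=1$, \eqref{eq:sub} is Osgood's condition $\int_0^1dr/\varpi(r)=\infty$. Since every modulus has a concave majorant which is a modulus on $[0,2j]$, (H2) implies that $g$ is subcritical.
(2) For $\omega(r)=r^\alpha$ with $0<\alpha\le1$, $\varpi={\rm id}$ and $K=L$, it means $L(\tau)=o(\log\tau)$.
(3) For $\omega=\varpi={\rm id}$ and $L=1$, it means $K(\tau)=o(\tau)$.
(4) Condition~\eqref{eq:gy} is one-sided, so the rate of contraction is unrestricted. One-sided conditions are familiar in averaging; see Donchev et al.~\cite{DKQ}.
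\end{rmks}

Given a gauge, we write $W(r)=\int_r^1ds/\varpi(s)$ and $\kappa(\tau)=K(\tau)\,\omega(1/\tau)$. Thus~\eqref{eq:sub} reads $W(\kappa(\tau))/L(\tau)\to+\infty$. The next lemma, based on the argument of Bihari~\cite{Bi}, takes the place of~\cite[Lemma~7.5]{LNOS}.

\begin{lem}\label{lem:compare}
Let $g$ have a subcritical gauge on $B_j\times B_j$, and fix $T,M,t_0>0$. There is $\rho(\ep)$, tending to $0$ as $\ep\to0$, with the following property. Let $I\subset[0,t_0/\ep]$ be a compact interval of length at most $T$, let $x\colon I\to B_j$ be $M\ep$-Lipschitz, and let $\xi\in x(I)$. If $y_1,y_2\colon I\to B_j$ solve $y'=g(x(\tau),y,\tau)$ and $y'=g(\xi,y,\tau)$, respectively, and agree at $s=\min I$, then $|y_1-y_2|\le\rho(\ep)$ on $I$.
\end{lem}
\begin{proof}
Let $S=t_0/\ep\ge1$. Then $\int_I\wt k\le C_1K(S)$ and $\int_I\wt l\le C_1L(S)$, with $C_1=C\lceil T\rceil$. The map $v=|y_1-y_2|$ is absolutely continuous. By~\eqref{eq:gx} and~\eqref{eq:gy},
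\[
v'\le\wt l\,\varpi(v)+\wt k\,\omega(MTt_0/S)\quad\text{a.e.~on } I\,.
\]
By concavity, $\omega(MTt_0/S)\le(1+MTt_0)\,\omega(1/S)$. Hence, for some $C_2\ge1$ independent of $\ep$,
\[
v(\tau)\le u(\tau):=C_2\,\kappa(S)+\int_s^\tau\wt l(r)\,\varpi(v(r))\,dr\,.
\]
Since $u'\le\wt l\,\varpi(u)$, we get $W(u(\tau))\ge W(C_2\kappa(S))-C_1L(S)$. Condition~\eqref{eq:sub} forces $\kappa(S)\to0$, so $C_2\kappa(S)\le1$ for small $\ep$. Concavity gives $\varpi(r)\ge\varpi(1)\,r$ on $[0,1]$, and therefore
\[
W(u(\tau))\ge W(\kappa(S))-\frac{\log C_2}{\varpi(1)}-C_1L(S)\,.
\]
The right-hand side depends only on $\ep$ and tends to $+\infty$. As $W$ is finite and decreasing on $(0,\infty)$, $u$ tends to $0$ uniformly.
\end{proof}

To describe the slow motion we use limit occupational measures, in the spirit of~\cite{AV,A99}. Let $\mathcal L(x)$ be the set of weak limits of probability measures
\[
\frac1{T_k}\int_{s_k}^{s_k+T_k}\delta_{\Phi(\tau,s_k,x_k,z_k)}\,d\tau\,,\qquad s_k,T_k\to\infty,\quad x_k\to x,\quad\{z_k\}\text{ bounded}.
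\]
By Assumption~\ref{asu:diss}, every such sequence has a convergent subsequence, and all the limits are supported in one ball. Let $V(x)$ be the closed convex hull of $\{\int f(x,y)\,d\mu(y)\mid\mu\in\mathcal L(x)\}$. We can now state our principal theorem.

\begin{thm}\label{thm:main}
Let $g$ be dissipative and subcritical, and let $t_0>0$. For small $\ep$, the solutions of~\eqref{eq:sf} exist on $[0,t_0/\ep]$ and are bounded there independently of $\ep$. For each $T>0$,
\begin{equation}\label{eq:shadow}
\lim_{\ep\to0}\ \sup\big|y_\ep(\tau)-\Phi(\tau,s,x_\ep(r),y_\ep(s))\big|=0\,,
\end{equation}
where the supremum is over $r,\tau\in[s,s+T]\subset[0,t_0/\ep]$. Moreover:
\begin{itemize}
\item[(i)] Every sequence of values of $\ep$ tending to $0$ has a subsequence $\ep_k$ such that $x_{\ep_k}(t/\ep_k)$ converges uniformly on $[0,t_0]$ to a solution $\bar x(t)$ of $\dot x\in V(x)$, $x(0)=x_0$.
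\item[(ii)] For each $\delta>0$ there are $T,\ep_0>0$ such that, for $0<\ep\le\ep_0$,
\begin{equation}\label{eq:track}
\dist\big(y_\ep(\tau),A_{(p_g\cdot\tau,\,x_\ep(\tau))}[\delta]\big)\le\delta\quad\text{for all }\tau\in[T,t_0/\ep]\,.
\end{equation}
\item[(iii)] Let $X_0\subset\R^n$ be compact and suppose that, for every $d>0$,
\[
\lim_{T\to\infty}\ \sup_{s\ge0,\;x\in X_0}\dist\big(\Phi(s+T,s,x,B_d),A_g^x(s+T)\big)=0\,.
\]
Then {\rm(ii)} holds with $A_g^{x_\ep(\tau)}(\tau)$ in place of the inflated set at the times at which $x_\ep(\tau)\in X_0$.
\end{itemize}
\end{thm}
\begin{proof}
As in~\cite{LOS}, we compare with layer solutions on windows of fixed length. Take the constants of Assumption~\ref{asu:diss} for $X$ and put
\[
d_0=\max\{|y_0|,c+1\}\,,\qquad T_0=T(d_0)\,,\qquad d_1=R(d_0)+1\,.
\]
Choose $j>R(d_1)\ge d_1$ with $X\subset B_j$. Let $\ep$ be so small that $\rho(\ep)\le1$ in Lemma~\ref{lem:compare}, applied with $T_0$.

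Suppose that the solution exists at $s\le t_0/\ep$ and $|y_\ep(s)|\le d_0$. On the interval $[s,\min\{s+T_0,t_0/\ep\}]$, as long as $y_\ep$ stays in $B_j$, it is within distance $1$ of $\Phi(\cdot,s,x_\ep(s),y_\ep(s))$, and hence lies in $B_{d_1}$. Since $d_1<j$, the solution exists on the whole interval and obeys this estimate. If $s+T_0\le t_0/\ep$, then $|y_\ep(s+T_0)|\le c+1\le d_0$. By induction from $s=0$, the solution exists and $|y_\ep|\le d_1$ on $[0,t_0/\ep]$. All the layer solutions in~\eqref{eq:shadow} then stay in $B_j$, and~\eqref{eq:shadow} follows from Lemma~\ref{lem:compare}.

(i) The maps $t\mapsto x_\ep(t/\ep)$ are $M$-Lipschitz, so a subsequence converges uniformly to a Lipschitz map $\bar x$. Let $t\in(0,t_0)$ be a point of differentiability and $\xi=\bar x(t)$. Fix a unit vector $e$ and $\eta>0$, and let $v^*=\max_{v\in V(\xi)}\langle e,v\rangle$. There is $T>0$ such that
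\begin{equation}\label{eq:block}
\frac1T\int_s^{s+T}\big\langle e,f(\xi,\Phi(\tau,s,x,z))\big\rangle\,d\tau\le v^*+\eta
\end{equation}
whenever $s\ge T$, $|x-\xi|\le1/T$ and $|z|\le d_1$. Indeed, counterexamples for $T=1,2,\ldots$ would produce $\mu\in\mathcal L(\xi)$ with $\int\langle e,f(\xi,y)\rangle\,d\mu\ge v^*+\eta$.

Take $h\in(0,t_0-t)$ so small that $2Mh\le1/T$ and that $|f(x,y)-f(\xi,y)|\le\eta$ for $|x-\xi|\le2Mh$ and $|y|\le d_1$. For large $k$, we have $t/\ep_k\ge T$, and $|x_{\ep_k}-\xi|\le2Mh$ on $[t/\ep_k,(t+h)/\ep_k]$. Divide this interval into blocks $[s,s+T]$ and one shorter remainder. By~\eqref{eq:shadow}, \eqref{eq:block} and the uniform continuity of $f(\xi,\cdot)$ on $B_j$, for large $k$ every block satisfies
\[
\langle e,x_{\ep_k}(s+T)-x_{\ep_k}(s)\rangle\le\ep_kT\,(v^*+3\eta)\,.
\]
The remainder contributes at most $\ep_kTM$. Summing and letting $k\to\infty$, we obtain $\langle e,\bar x(t+h)-\bar x(t)\rangle\le h\,(v^*+3\eta)$. Letting $h\to0$ and then $\eta\to0$ gives $\langle e,\dot{\bar x}(t)\rangle\le v^*$. Since $e$ is arbitrary, $\dot{\bar x}(t)\in V(\xi)$.

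(ii) Otherwise, for some $\delta>0$, \eqref{eq:track} fails along sequences $\ep_k\to0$ and $\tau_k\to\infty$ with $\tau_k\le t_0/\ep_k$. By compactness, we may assume that
\[
(p_k,\xi_k,y_k):=(p_g{\cdot}\tau_k,x_{\ep_k}(\tau_k),y_{\ep_k}(\tau_k))\to(p,\xi,y)\,.
\]
For each fixed $T>0$, \eqref{eq:shadow} gives $\dist(y_k,p_k(0,-T,\xi_k,B_{d_1}))\to0$. Hence $y\in p(0,-T,\xi,B_{d_1})$ for all $T$, and so $y\in A_{(p,\xi)}$. For large $k$, this set lies in $A_{(p_k,\xi_k)}[\delta]$ and $|y_k-y|\le\delta$, a contradiction.

(iii) Choose $T$ so that the supremum in the hypothesis, with $d=d_1$, is at most $\delta/2$. Then apply~\eqref{eq:shadow} with $s=\tau-T$ and $r=\tau$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main} contains~\cite[Theorem~7.6]{LNOS}. Under (H1)--(H3), $g$ is dissipative and subcritical, and Proposition~\ref{prop:attr}(iii) identifies the hulls and the attractors. The metrics on the two hulls are uniformly equivalent. So~\eqref{eq:track}, applied with a smaller $\delta$, gives the tracking formula of~\cite{LNOS} around $\bar x(\ep_k\tau)$. The case of a copy of the base follows from (iii), Proposition~\ref{prop:attr}(ii) and the uniform continuity of the sections. Finally, lift the averages defining $\mathcal L(x)$ to $\Hu\times\R^n\times\R^m$. The Krylov--Bogolyubov argument shows that each $\mu\in\mathcal L(x)$ is the projection of an invariant measure on the attractor for $x$, restricted to the omega-limit set of $\bar\nu_g$. These projections form a compact convex set, so $V(x)$ is contained in the right-hand side of the inclusion in~\cite{LNOS}.
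\end{rmk}

\begin{exmpl}
Let $\zeta$ be a stationary Ornstein--Uhlenbeck process and
\[
g(x,y,\tau)=-y+\tanh(x+\zeta(\tau)\,y)+\tau\cos(\tau^2)\,.
\]
The last term has a bounded primitive, so variation of constants and an integration by parts show that $g$ is dissipative. Almost surely $\zeta(\tau)=O(\sqrt{\log\tau}\,)$, and Theorem~\ref{thm:main} applies by Remark~\ref{rmk:cases}(2). Here the $m$-bounds and the $l$-bounds are both unbounded, and the primitives are not uniformly continuous.
\end{exmpl}

\subsection{Optimality of the growth condition}
We next show that both conclusions break down for every gauge which violates~\eqref{eq:sub}. The construction uses a small travelling wave. It has zero mean when $x$ is frozen, but it resonates with the slow motion, and its effect is then amplified.

\begin{thm}\label{thm:sharp}
Let $\Gamma$ be a gauge which is not subcritical. For $n=2$ and $m=1$, there are a bounded Lipschitz map $f$ and a dissipative map $g$ such that:
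\begin{itemize}
\item[(a)] $|g|\le1$, $g$ is Lipschitz in $(x,y)$ for $\tau$ in bounded sets, and $g$ has gauge $\Gamma$ on every $B_j\times B_j$, even with a two-sided bound in~\eqref{eq:gy};
\item[(b)] $A_{(p,x)}\subset[-1/2,1/2]$ and $V(x)=\{(1,0)\}$ for all $(p,x)$;
\item[(c)] for some $\ep_k\to0$, the solutions of~\eqref{eq:sf} with zero initial data satisfy
\[
\liminf_{k\to\infty}\ \ep_k\Leb\{\tau\in[1/\ep_k,2/\ep_k]\mid y_{\ep_k}(\tau)\ge1\}>0\,.
\]
\end{itemize}
For this system and $t_0=2$, conclusions {\rm(i)} and {\rm(ii)} of Theorem~{\rm\ref{thm:main}} both fail.
\end{thm}
\begin{proof}
There are $c_0>0$ and $S_k\to\infty$ with $W(\kappa(S_k))\le c_0L(S_k)$. We may assume that $S_1\ge2$ and $S_{k+1}\ge4S_k$. Put $L_k=L(S_k)$ and $\gamma_k=\min\{1,\kappa(S_k)\}$. Define odd maps $\psi_k$ by setting, for $y\ge0$,
\[
\psi_0(y)=\min\{1,\varpi(1),\varpi(1)y\}\,,\quad
\psi_k(y)=\min\Big\{1,L_k\varpi(y),\frac{L_k\varpi(\gamma_k)}{\gamma_k}\,y\Big\}\quad(k\ge1)\,.
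\]
On $\R^+$ they are concave, non-decreasing and Lipschitz. The concavity of $\varpi$ gives $\psi_0\le\varpi$ and $\psi_0\le\psi_k$ on $\R^+$, and $\psi_k=\min\{1,L_k\varpi\}$ on $[\gamma_k,\infty)$. Hence
\begin{equation}\label{eq:time}
\int_{\gamma_k}^2\frac{dy}{\psi_k(y)}\le2+\frac1{L_k}\Big(W(\gamma_k)+\frac1{\varpi(1)}\Big)\le2+c_0+\frac1{\varpi(1)}=:Q\,.
\end{equation}

Let $\ell=2Q+2$ and $\chi(r)=\min\{1,\max\{0,2r-1\}\}$. Write $x=(x^1,x^2)$ and set $f(x,y)=(1,\chi(y))$. The \emph{cycles of level $k$} are the intervals $[a,a+\ell)$ with $a=S_k+i\ell$ and $0\le i<\lfloor S_k/\ell\rfloor$. They lie in $[S_k,2S_k]$. On such a cycle, let
\[
g(x,y,\tau)=\begin{cases}
-\psi_k(y)\,,&0\le\tau-a<Q+1\,,\\
\gamma_k\,\chi(x^1)\cos\big(2\pi(\tau-S_kx^1)\big)\,,&Q+1\le\tau-a<Q+2\,,\\
\psi_k(y)\,,&Q+2\le\tau-a<\ell\,.
\end{cases}
\]
Outside all cycles, let $g=-\psi_0(y)$.

(a) By concavity and oddness, $|\psi_k(y_1)-\psi_k(y_2)|\le2\psi_k(|y_1-y_2|)$ for $k\ge0$. So we can take $\wt l=2L$. If $|x_1-x_2|=r$, the middle expression changes by at most
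\[
\gamma_k\min\{2,(2+2\pi S_k)\,r\}\le8K(S_k)\,\omega(1/S_k)\min\{1,S_kr\}\le8K(S_k)\,\omega(r)\,,
\]
because $\omega$ is concave and non-decreasing. So we can take $\wt k=8K$. The other assertions in (a) are clear.

(b) For frozen $x$, the middle stage of a cycle moves $y$ by at most $1/\pi$ and returns it to its starting value. The last stage undoes $Q$ time units of the first. Thus a whole cycle acts as the time-one map of $y'=-\psi_k(y)$, and $|y|\le|y(a)|+1/\pi$ during the cycle.

Let $\varphi_t$ be the flow of $y'=-\psi_0(y)$. If $s\le\tau$ are not interior to any cycle, comparison gives $|y(\tau)|\le\varphi_{(\tau-s)/\ell}(|y(s)|)$. Every closed interval of length $\ell$ contains such a time, and $|g|\le1$. Therefore $|\Phi(\tau,s,x,z)|\le|z|+\ell+1$ for all $\tau\ge s$, and
\[
|\Phi(\tau,s,x,z)|\le\varphi_{(\tau-s)/\ell-2}(|z|+\ell)+\frac1\pi\quad\text{for }\tau-s\ge2\ell\,.
\]
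So $g$ is dissipative, with $c=1/2$ for every $X$. All the sets $A_{(p,x)}$, and the supports of all the measures in $\mathcal L(x)$, lie in $[-1/2,1/2]$, where $\chi=0$.

(c) Let $\ep_k=1/S_k$, so that $x^1(\tau)=\tau/S_k$. The cycles of lower level end by time $S_k/2$, and $\chi(x^1)=0$ on them. Hence $y_{\ep_k}=0$ on $[0,S_k]$. In the middle stage of each cycle of level $k$, the equation is $y'=\gamma_k$. So, if $y_{\ep_k}\ge0$ at the start of such a cycle, then $y_{\ep_k}\ge\gamma_k$ after its middle stage, and $y_{\ep_k}\ge2$ at its end by~\eqref{eq:time}. By induction, this happens in every cycle of level $k$. As $|g|\le1$, we have $y_{\ep_k}\ge1$ during the last time unit of each of them. The lower limit in (c) is thus at least $1/\ell$.

By (b) and (c), \eqref{eq:track} fails for $\delta<1/2$. Also $\liminf_kx^2_{\ep_k}(2/\ep_k)\ge1/\ell$, whereas the only solution of the inclusion is $\bar x(t)=(t,0)$.
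\end{proof}

In particular, for every $\lambda>0$ the tracking theorem fails for some bounded field whose Lipschitz constant at time $\tau\ge0$ is at most a constant plus $\lambda\log(1+\tau)$.

\section{Tracking without inflation for stationary vector fields}\label{sec:stat}
The inflated set in~\eqref{eq:track} involves the attractors of other equations in the hull, and it can be much larger than $A_g^x(\tau)$. In this section we remove those equations from the statement. The underlying principle is that pullback attraction implies forward attraction in probability (see Crauel and Flandoli~\cite{CF}). The additional point here is that the slow variable moves and is coupled to the fast one.

Let $\mathfrak C$ be the space of Carath\'eodory maps, identified when they agree for a.e.~$\tau$, with the seminorms $\int_{-j}^j\sup_{B_j\times B_j}|g(\cdot,\cdot,\tau)|\,d\tau$. It is a separable Fr\'echet space, on which $(g{\cdot}s)(x,y,\tau)=g(x,y,\tau+s)$ defines a continuous flow. Let $P$ be an invariant Borel probability measure on $\mathfrak C$. Examples are the law of a field driven by stationary noise, and the invariant measure on the hull of an almost periodic field.

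We assume no $l$-bounds, uniqueness or dissipativity. We keep the definition of $A_g^x(\tau)$ by means of solutions bounded on $(-\infty,\tau]$, and put $\dist(y,\emptyset)=\infty$. A \emph{bounded motion} of $g$ is a uniformly bounded sequence $(x_k,y_k)$ of solutions of~\eqref{eq:sf} on $[0,t_0/\ep_k]$ with $\ep=\ep_k\to0$, for some continuous $f$ and some $t_0>0$. Theorem~\ref{thm:main} is one source of bounded motions.

\begin{thm}\label{thm:stat}
Let $P$ be as above.
\begin{itemize}
\item[(i)] For $P$-almost every $g$, every bounded motion of $g$ and every $\delta>0$,
\[
\ep_k\Leb\Big\{\tau\in[0,t_0/\ep_k]\ \Big|\ \dist\Big(y_k(\tau),\bigcup_{|\xi-x_k(\tau)|\le\delta}A_g^\xi(\tau)\Big)>\delta\Big\}\to0\,.
\]
\item[(ii)] Fix $t_0$ and $\ep_k\to0$. Suppose that a bounded motion is chosen measurably for almost every $g$, and that $x_k(t/\ep_k)$ converges uniformly to a path $\bar x(t)$ which does not depend on $g$. Then, for every $\delta>0$,
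\[
Z_k(g):=\ep_k\Leb\big\{\tau\in[0,t_0/\ep_k]\mid\dist\big(y_k(\tau),A_g^{\bar x(\ep_k\tau)}(\tau)\big)>\delta\big\}
\]
tends to $0$ in probability.
\end{itemize}
\end{thm}
\begin{proof}
Fix an integer $d\ge1$. For $T\in\N$, $x\in\R^n$ and $r\ge0$, let $Y_T(g,x,r)$ be the set of values $y(0)$, where $y\colon[-T,0]\to B_d$ solves $y'=g(u(\tau),y,\tau)$ for some $(1/T)$-Lipschitz map $u\colon[-T,0]\to x+B_r$.

If $(g_i,x_i)\to(g,x)$, any corresponding pairs $(u_i,y_i)$ are equicontinuous, and their uniform limits are admissible pairs for $(g,x)$. So $Y_T$ has closed graph in $(g,x)$. It is therefore a Borel map into the space of compact subsets of $B_d$, in which we include $\emptyset$ as an isolated point. The sets $Y_T$ decrease with $T$, and their intersection $Y_\infty$ also has closed graph. By a diagonal argument, $Y_\infty(g,x,r)$ consists of the values $y(0)$ of the layer solutions $y\colon(-\infty,0]\to B_d$ with parameter in $x+B_r$. For the same reason, $\bigcap_TY_T(g,x,1/T)=Y_\infty(g,x,0)$. In particular,
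\[
Y_\infty(g{\cdot}\tau,x,r)\subset\bigcup_{|\xi-x|\le r}A_g^\xi(\tau)\,,
\]
with equality after taking the union over $d$. This also shows that the sets of times in the statement are measurable.

Put $\Delta(Y,Y')=\sup_{y\in Y}\min\{1,\dist(y,Y')\}$, with $\sup\emptyset=0$. By compactness, the Borel maps
\begin{align*}
u_T^{x,r}(g)&=\Delta\big(Y_T(g,x,r),Y_\infty(g,x,r)\big)\,,\\
v_T(g,x)&=\Delta\big(Y_T(g,x,1/T),Y_\infty(g,x,0)\big)
\end{align*}
decrease pointwise to $0$ as $T\to\infty$. We may assume that $\delta<1$.

(i) By Birkhoff's theorem, $\bar u_T^{x,r}(g)=\lim_{S\to\infty}S^{-1}\int_0^Su_T^{x,r}(g{\cdot}\tau)\,d\tau$ exists almost everywhere and has the same integral as $u_T^{x,r}$. It decreases with $T$, so it tends to $0$ almost everywhere. Fix $g$ for which this holds for all $d$, all $x\in\Q^n$ and all rational $r>0$.

Given a motion bounded by $d$, choose a rational $r\in(0,\delta/2)$ and finitely many $\xi_i\in\Q^n$ such that the balls $\xi_i+B_{r/2}$ cover $B_d$. Fix $T$. For large $k$, the Lipschitz constant of $x_k$ is at most $r/(2T)$. Given $\tau\in[T,t_0/\ep_k]$, choose $i$ with $|x_k(\tau)-\xi_i|\le r/2$. Then $y_k(\tau)\in Y_T(g{\cdot}\tau,\xi_i,r)$ and $\xi_i+B_r\subset x_k(\tau)+B_\delta$. So, if $\tau$ belongs to the set in (i), then $u_T^{\xi_i,r}(g{\cdot}\tau)\ge\delta$. The upper limit of the expression in (i) is therefore at most $t_0\,\delta^{-1}\sum_i\bar u_T^{\xi_i,r}(g)$. It remains to let $T\to\infty$.

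(ii) Let $G_d$ be the set of maps $g$ whose motion is bounded by $d$, and fix $T$. For almost every $g\in G_d$ and all large $k$, we have $y_k(\tau)\in Y_T(g{\cdot}\tau,\bar x(\ep_k\tau),1/T)$ on $[T,t_0/\ep_k]$. Hence
\[
Z_k(g)\le\ep_kT+\frac1\delta\int_0^{t_0}v_T\big(g{\cdot}(t/\ep_k),\bar x(t)\big)\,dt\,.
\]
Since $Z_k\le t_0$ and $P$ is invariant,
\[
\limsup_{k\to\infty}\int_{G_d}Z_k\,dP\le\frac1\delta\int_0^{t_0}\!\int_{\mathfrak C}v_T(g,\bar x(t))\,dP(g)\,dt\,.
\]
The right-hand side tends to $0$ as $T\to\infty$. As $P(G_d)\to1$ when $d\to\infty$, we conclude that $\int Z_k\,dP\to0$.
\end{proof}

\subsection{A quasiperiodic example}
We finish by showing that Theorem~\ref{thm:stat}(i) needs the exceptional set of fields, the inflation in $x$ and the exceptional set of times. In all three cases $f=0$. We use linear-dissipative equations of the type studied by Caraballo et al.~\cite{CLO},
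\begin{equation}\label{eq:ld}
y'=b(\tau)\,y-h(y)\,,\qquad y(0)=1\,.
\end{equation}
Here $b$ is bounded and continuous, and $h$ is smooth, with $y\,h(y)\ge0$, $h=0$ on $[-1,1]$ and $h(y)=y^3$ for $|y|\ge2$. The equation is dissipative, and it has two properties.
\begin{itemize}
\item[(P1)] If $\inf_{s\le0}\int_s^0b=-\infty$, the pullback attractor is $\{0\}$. Indeed, every solution satisfies $|y(\tau)|\le|y(s)|\exp\int_s^\tau b$ for $s\le\tau$.
\item[(P2)] If $\int_s^\tau b\ge0$ for all $s\in[0,\tau]$, the solution of~\eqref{eq:ld} satisfies $y(\tau)\ge1$. Otherwise, integrating the linear equation from the last time $s<\tau$ with $y(s)=1$ gives a contradiction.
\end{itemize}

Let $r_k=10^{-k}$. Take smooth, even, $1$-periodic maps $\beta_k$ which are non-increasing on $[0,1/2]$, vanish on $[r_k,1/2]$ and satisfy $\beta_k(0)=k$. Let $\alpha=(1,\alpha_2)$, with $\alpha_2$ a Liouville number. We can then choose $q_k\in\mathbb Z^2$ with $\lambda_k=\langle q_k,\alpha\rangle>0$ such that $a_k(\theta)=-\lambda_k\beta_k'(\langle q_k,\theta\rangle)$ has $C^k$-norm at most $2^{-k}$. So $a=\sum_ka_k$ is smooth on the torus $\mathbb T^2$, and
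\begin{equation}\label{eq:cob}
\int_s^\tau a(\theta+\alpha r)\,dr=\sum_{k\ge1}\big[\beta_k(\langle q_k,\theta\rangle+\lambda_ks)-\beta_k(\langle q_k,\theta\rangle+\lambda_k\tau)\big]\,.
\end{equation}
In each case below, $P$ is the law of the field when $\theta$ is uniformly distributed.

\emph{The exceptional fields.} Take $b(\tau)=a(\theta+\alpha\tau)$ and consider $\theta=0$. By~\eqref{eq:cob}, $\int_s^0b\le-k$ for $s=-1/(2\lambda_k)$, so (P1) applies. The hypothesis of (P2) holds unless $|\lambda_k\tau-i|\le r_k$ for some integers $i,k\ge1$, since otherwise each $\beta_k(\lambda_k\,\cdot)$ attains its minimum over $[0,\tau]$ at $\tau$. In any interval $[0,S]$, the excluded times have measure at most $\sum_k4r_kS<S/2$. Thus the solution is at distance at least $1$ from the pullback attractor during more than half of the time.

\emph{The inflation in $x$.} Take $g(x,y,\tau)=a(\theta+x+\alpha\tau)\,y-h(y)$, with $x\in\R^2$. For every $\theta$, the initial datum $x_0=-\theta$, $y_0=1$ reproduces the previous solution. So the statement without inflation fails for every phase.

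\emph{The exceptional times.} Take $b(\tau)=-a(\theta+\alpha\tau)$, and let $H(\tau)=\sum_k\beta_k(\langle q_k,\theta\rangle+\lambda_k\tau)$. By the Borel--Cantelli lemma, $H(0)<\infty$ for almost every $\theta$. For such $\theta$, \eqref{eq:cob} shows that $H$ is a primitive of $b$. It is unbounded above on both half-lines, since its $k$th term periodically takes the value $k$. By (P1), the pullback attractor is $\{0\}$. By (P2), $y(\tau)\ge1$ whenever $H(\tau)=\max_{[0,\tau]}H$, and this occurs at arbitrarily large times. Hence, for almost every phase, the uniform estimate~\eqref{eq:track} fails if the inflation along the hull is omitted.

\end{document}
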